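\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\step}[1]{\medskip\emph{#1}}

\title{A planar domain whose Dirichlet eigenvalues\\ are uniformly separated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bounded connected open subset of the plane whose Dirichlet eigenvalues, counted with multiplicity, satisfy $\inf_k(\lambda_{k+1}-\lambda_k)>0$.

This gap condition underlies the moment method for the exact control of Schr\"odinger equations. It holds in dimension one and fails in dimension three or more. The existence of a planar example was an open problem.

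Our domain is a square from which a totally disconnected set of zero area is removed. We first build a Schr\"odinger operator with a uniform gap on the square. We then replace its potential by obstacles, while keeping all the eigenvalues under control.

\begin{center}\textbf{R\'esum\'e}\end{center}

On construit un ouvert born\'e connexe du plan dont les valeurs propres de Dirichlet sont simples et uniform\'ement s\'epar\'ees. Il s'obtient en retirant d'un carr\'e un ensemble totalement discontinu d'aire nulle.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $\Omega\subset\R^d$ be a bounded connected open set. A quantum particle confined in $\Omega$ and driven by a field of amplitude $u(t)$ obeys
\begin{equation}\label{schro}
i\partial_t\psi=-\Delta\psi-u(t)\mu(x)\psi \ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega .
\end{equation}
Let $\lambda_1\leqslant\lambda_2\leqslant\dots$ be the eigenvalues of the Dirichlet Laplacian, with form domain $H^1_0(\Omega)$, repeated according to multiplicity. Linearizing (\ref{schro}) at the ground state gives a trigonometric moment problem with frequencies $\lambda_k-\lambda_1$. Ingham's inequality \cite{Ingham} solves it in finite time under the gap condition
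\begin{equation}\label{gap}
\inf_{k\geqslant1}\,(\lambda_{k+1}-\lambda_k)>0 .
\end{equation}

This condition holds for $d=1$, and Weyl's law excludes it for $d\geqslant3$. For $d=2$ the mean spacing tends to $4\pi/|\Omega|$, so Weyl's law decides nothing. In the conclusion of \cite{BL}, Beauchard and Laurent point out that their method requires a gap and that they know of no planar domain which has one. We prove that such a domain exists.

\begin{thm}\label{main}
There exists a connected open set $\Omega\subset(0,1)^2$ whose Dirichlet eigenvalues, counted with multiplicity, satisfy (\ref{gap}). The set $(0,1)^2\setminus\Omega$ is totally disconnected and has zero area.
\end{thm}

\begin{rk}
Multiplicities matter here: the distinct eigenvalues of a square are uniformly separated, but their multiplicities are unbounded.
\end{rk}

\begin{rk}
The domain of Theorem \ref{main} is infinitely connected. We do not decide whether a smooth, or simply connected, example exists.
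\end{rk}

\subsection{Strategy of the proof}

We start from an operator $-\Delta+v_A(x)+v_B(y)$ on the unit square, whose eigenvalues are sums $a_m+b_n$. The potentials blow up very fast at $1$, so that different energies are reflected in different boundary layers. This allows us to make $(a_m)$ and $(b_n)$ follow long arithmetic progressions, with prescribed residues. The residues are chosen so that $a_m+b_n$ determines $(m,n)$ once the ratio $m/n$ is roughly known. A third potential adds to each eigenvalue a bounded label which carries this missing information.

The potential is then turned into obstacles. Homogenization does this for finitely many eigenvalues, but we need it for all of them at once. We therefore never create a hole in one step. Each step concentrates a small part of the potential on tiny random discs, and multiplies its mass by $1+c$ to make up for the screening. The step is almost invisible at low energy, it is small at every energy, and it disappears at very high energy after a correction in a remote layer. Hence the errors do not add up. The Dirichlet condition appears only in the limit.

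\subsection{Additional results}

The first half of the proof gives a statement of independent interest.

\begin{thm}\label{pot}
There exists a positive function $V_*\in C^\infty([0,1)^2)$ such that the Dirichlet eigenvalues of $-\Delta+V_*$ on $(0,1)^2$ satisfy (\ref{gap}).
\end{thm}

Theorem \ref{main} also yields the exact controllability of the linearization of (\ref{schro}). Let $(\varphi_k)$ be the real normalized eigenfunctions of our domain, and let $\gamma_0$ be the infimum in (\ref{gap}).

\begin{Cor}
Let $T>2\pi/\gamma_0$ and let $\mu\in L^\infty(\Omega,\R)$ satisfy $\langle\mu\varphi_1,\varphi_k\rangle\neq0$ for all $k$. The states reached at time $T$ by
$$i\partial_t\Psi=-\Delta\Psi-u(t)\mu\varphi_1e^{-i\lambda_1t},\qquad\Psi(0)=0,\qquad u\in L^2((0,T),\R),$$
are exactly the $\Psi_f$ such that $\Re\langle\Psi_f,\varphi_1e^{-i\lambda_1T}\rangle=0$ and $\big(\langle\Psi_f,\varphi_k\rangle/\langle\mu\varphi_1,\varphi_k\rangle\big)_k\in\ell^2$.
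\end{Cor}

Indeed, $\langle\Psi(T),\varphi_k\rangle=ie^{-i\lambda_kT}\langle\mu\varphi_1,\varphi_k\rangle\int_0^Tu(t)e^{i(\lambda_k-\lambda_1)t}dt$, and by \cite{Ingham} the exponentials with frequencies $\pm(\lambda_k-\lambda_1)$ form a Riesz sequence in $L^2(0,T)$.

\subsection{A brief bibliography}

\subsubsection{The gap condition in dimension two}

The linearized control problem in dimensions two and three is studied in \cite{BCKL} by Beauchard, Chitour, Kateb and Long. In \cite{NN}, Nersesyan and Nersisyan avoid the gap condition by working in infinite time, and record the planar question as open. In \cite{Boulard}, Boulard proves that (\ref{gap}) fails for a Baire generic planar domain, in classes where the complement has a bounded number of components.

\subsubsection{Small gaps}

The conjectures of Berry and Tabor \cite{BT} and of Bohigas, Giannoni and Schmit \cite{BGS} predict arbitrarily small gaps for typical integrable and chaotic billiards. Rectangles are studied in \cite{BBRR} by Blomer, Bourgain, Radziwi{\l}{\l} and Rudnick. No rectangle satisfies (\ref{gap}), and a badly approximable squared aspect ratio gives $\lambda_{k+1}-\lambda_k\geqslant c/k$.

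\subsubsection{Origin of the tools}

We use the inverse spectral theory of Gelfand and Levitan \cite{GL}, in its local form (see also \cite{Remling} by Remling). Our pointwise bound on the potential is an approximate version of the trace formula for reflectionless potentials, see \cite{DT} by Deift and Trubowitz and \cite{Marchenko} by Marchenko. The rounding lemma combines Fekete's small integer polynomials \cite{Fekete} with the noise shaping of sigma-delta quantization, see \cite{DD} by Daubechies and DeVore. The need for a non-separable term is suggested by the work of Erd\H{o}s and Freud \cite{EF} on pairs of sequences with distinct sums. The correspondence between small holes and potentials is classical, see \cite{RT} by Rauch and Taylor and \cite{CM} by Cioranescu and Murat.

\subsection{Structure of this article}

Section \ref{sec:1d} treats the inverse problem in dimension one, and Section \ref{sec:arith} the arithmetic construction. Theorem \ref{pot} is proved in Section \ref{sec:pot} and Theorem \ref{main} in Section \ref{sec:dom}. Section \ref{sec:ccl} lists open problems. Two auxiliary lemmas are proved in the appendices.

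\subsection{Notations}

We write $\Sq=(0,1)^2$, $\langle z\rangle=2+|z|$ and $\delta=10^{-3}$. For an open set $\mathcal O\subset\Sq$, $\lambda_j(\mathcal O,V)$ is the $j$-th min-max value of $\int|\nabla f|^2+V|f|^2$ on $C_c^\infty(\mathcal O)$. When $\mathcal O=\Sq$, we write $\lambda_j(V)$ and call $H(V)$ the associated operator. The boundary layers are described by
$$s(x)=(1-x)^{-100},\quad v_0(x)=e^{s(x)},\quad \xi(\sigma)=1-\sigma^{-1/100},\quad X_0(E)=\xi(\log4E).$$
Thus $\xi$ is the inverse of $s$, and the layer $\{\sigma\leqslant s\leqslant\sigma+1\}$ has width about $\xi'(\sigma)\asymp\sigma^{-1.01}$. Constants $C,c>0$ may vary between occurrences.

\section{One dimensional operators with prescribed eigenvalues}\label{sec:1d}

For a real $v\in C^\infty([0,1))$, let $h=-\partial_x^2+v$, with a Dirichlet condition at $0$. We denote its eigenvalues by $a_m$, $m\geqslant1$, and its real normalized eigenfunctions by $\varphi_m$.

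\begin{Def}
The potential $v$ is a \emph{barrier} if $v_0/3\leqslant v\leqslant3v_0$ near $1$, if $a_{m+1}-a_m\sim2\pi^2m$, and if the following holds for $m$ large, with $\sigma_m=\log a_m$. There is $X_m\in(0,1)$ with $|s(X_m)-\sigma_m|\leqslant2$ such that
\begin{equation}\label{mass}
r_m(x):=\int_0^x\varphi_m^2-\min\Big(\frac x{X_m},1\Big)
\quad\text{satisfies}\quad
|r_m(x)|\leqslant C_0\,\xi'(\sigma_m)\,e^{-|s(x)-\sigma_m|/5}.
\end{equation}
Here $C_0$ is a sufficiently large absolute constant.
\end{Def}

For a barrier, $v_0\leqslant C(h+C)$ as quadratic forms and $\|\varphi_m'\|_{L^2}\leqslant Cm$. The $\varphi_m$ are uniformly bounded on each $[0,\rho]$, $\rho<1$, because $a_m\varphi_m^2+\varphi_m'^2$ varies there by a bounded factor for $m$ large.

\subsection{Smooth sequences}

\begin{Def}
A positive unbounded function $a\in C^\infty([1,\infty))$ with $a'>0$ is \emph{admissible} if, for some $t_0$ and $\theta\in(0,1/100)$, the function $\alpha=\sqrt a$ extends holomorphically near
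$\mathcal U=\{\Re t\geqslant t_0,\ |\Im t|\leqslant(\Re t)^\theta\}$, with
\begin{equation}\label{adm}
\alpha'(t)=\frac{\pi}{X_0(a(\Re t))}+O\big((\log\Re t)^{-2}\big),\qquad t\in\mathcal U .
\end{equation}
\end{Def}

The set $\mathcal U$ is convex, so $a$ is injective on it for $t_0$ large. Cauchy's estimates give $\alpha^{(j+1)}(t)=O(t^{-j\theta})$ for real $t$. We put $\alpha_m=\alpha(m)$ and $X_m=\pi/\alpha'(m)$.

\begin{Prop}\label{smooth}
For every admissible $a$, there is a barrier with eigenvalues $a_m=a(m)$, such that, for $m$ large,
\begin{equation}\label{sine}
\varphi_m(x)=\sqrt{2/X_m}\,\sin(\alpha_mx)+O(v_0(x)/m)\qquad\text{when }v_0(x)\leqslant m .
\end{equation}
\end{Prop}

The difficulty is the lower bound on $v$. We compare with the potentials $v_\pm=e^{\pm1/20}v_0$, through
$$N_x^\pm(E)=\frac1\pi\int_0^x(E-v_\pm)_+^{1/2},\qquad \Gamma_x^\pm(z)=\int_0^x\Re\sqrt{v_\pm-z}.$$
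Let $N$ be the inverse function of $a$. Taking $s$ as variable and using $\int_0^\infty[(1-e^{-t})^{-1/2}-1]dt=\log4$, we get, as $E\to\infty$,
\begin{equation}\label{dens}
\begin{aligned}
2\pi\sqrt E\,(N_1^\pm)'(E)&=X_0(E)\mp\big(\tfrac1{20}+o(1)\big)\xi'(\log E),\\
2\pi\sqrt E\,N'(E)&=X_0(E)+o(\xi'(\log E)).
\end{aligned}
\end{equation}

\begin{Lem}\label{prod}
Let $1/2\leqslant x<1$. Let $\Lambda\subset(0,\infty)$ be a $c$-separated set whose counting function differs from $N_x^\pm$ by at most $C'$. There is an entire function $D$ such that
\begin{equation}\label{Dbound}
C^{-1}\langle z\rangle^{-C}\leqslant\frac{|D(z)|\,e^{-\Gamma_x^\pm(z)}}{\min(1,\operatorname{dist}(z,\Lambda))}\leqslant C\langle z\rangle^{C},
\end{equation}
where $C$ depends only on $c$ and $C'$.
\end{Lem}

\pf{Lemma \ref{prod}}
Take $D(z)=e^{\Gamma_x^\pm(-1)}\prod_{\lambda\in\Lambda}\frac{\lambda-z}{\lambda+1}$. We have
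$$\Gamma_x^\pm(z)-\Gamma_x^\pm(-1)=\int\log\frac{|E-z|}{E+1}\,dN_x^\pm(E).$$
For $|\Im z|\geqslant1$, an integration by parts gives
$$\big|\log|D(z)|-\Gamma_x^\pm(z)\big|\leqslant C'\int_0^\infty\frac{|z+1|\,dE}{|E-z|(E+1)}\leqslant C\log\langle z\rangle .$$
For $|\Im z|<1$, compare with the point $\Re z+i$. The function $\Gamma_x^\pm$ changes by $O(1)$. Since $\Lambda$ is separated, the product without its nearest factor changes by a bounded ratio. $\Box$

\pf{Proposition \ref{smooth}}

\step{First step: definition of $v$.} Put $a_m=a(m)$ and $c_m=2a_m/X_m$. Apply Poisson's formula to $\sum_m\alpha'(m)\cos(\alpha_my)$, after removing small indices with a smooth cutoff. In the variable $k=\alpha(t)$, the $n$-th term has phase $ky-2\pi nN(k^2)$. Its derivative is $y-2n(1+o(1))$. For $y$ in a compact subset of $(-2,2)$ and $n\neq0$, each integration by parts gains a factor $k^{-\theta}/|n|$. So the sum equals $\pi\delta_0(y)$ plus a smooth function on $(-2,2)$, and the kernel
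$$F(x,t)=\sum_mc_m\frac{\sin\alpha_mx\,\sin\alpha_mt}{a_m}-\delta_0(x-t)$$
is smooth on $[0,1)^2$. For $x<1$, the operator $I+F$ is positive definite on $L^2(0,x)$. Indeed, by Jensen's formula, a nonzero sine transform of type $x$ cannot vanish at all the points $\pm\alpha_m\sim\pm\pi m$.

Under these two conditions, the Gelfand--Levitan equation is solvable for every $x<1$ and gives $v\in C^\infty([0,1))$ with the following property \cite{GL,Remling}. Let $S(\cdot,z)$ solve $-S''+vS=zS$, $S(0)=0$, $S'(0)=1$. The map $\phi\mapsto f=\int_0^x\phi(t)S(t,\cdot)dt$ sends $L^2(0,x)$ onto the space $\mathcal B_x$ of entire functions $f$ such that $kf(k^2)$ is in the Paley--Wiener space of type $x$, and
\begin{equation}\label{pars}
\|\phi\|_{L^2}^2=\sum_mc_m|f(a_m)|^2=:\|f\|^2 .
\end{equation}

\step{Second step: the spectrum of $h$ is $\{a_m\}$ and, uniformly for $x$ near $1$,}
\begin{align}
\int_0^x|S(t,z)|^2dt&\leqslant C\langle z\rangle^Ce^{2\Gamma_x^+(z)},\label{up}\\
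\int_x^1\varphi_m^2&\leqslant C\langle a_m\rangle^Ce^{-2\Gamma_x^-(a_m)}\quad\text{if }a_m\leqslant v_-(x).\label{low}
\end{align}

By (\ref{dens}), $N-N_x^+$ is nondecreasing beyond a fixed energy. So a subset $\Lambda$ of $\{a_m\}$ has counting function $N_x^++O(1)$. Let $D$ be given by Lemma \ref{prod}. Since $N-N_1^+\to\infty$, any fixed number of unused $a_m$ can be found in an interval independent of $x$. Adding them to $\Lambda$ and multiplying $D$ by the corresponding factors, we replace $\langle z\rangle^{-C}$ by $\langle z\rangle^2$ in (\ref{Dbound}). As $\Gamma_x^+(k^2)\geqslant x|\Im k|$, the residue theorem gives
$$f(z)=\sum_{\lambda\in\Lambda}\frac{f(\lambda)D(z)}{D'(\lambda)(z-\lambda)},\qquad f\in\mathcal B_x .$$
Thus $|f(z)|\leqslant C\langle z\rangle^Ce^{\Gamma_x^+(z)}\|f\|$, which is (\ref{up}) by duality.

Next, $N_x^-=N_1^-$ on $[0,v_-(x)]$. By (\ref{dens}), we can complete $\{a_m\leqslant v_-(x)\}$ into a separated set with counting function $N_x^-+O(1)$, using points at distance at least $c$ from all the $a_m$. The first added points stay in a fixed interval. We divide the function $D$ of Lemma \ref{prod} by a fixed number of the corresponding factors, so as to replace $\langle z\rangle^C$ by $\langle z\rangle^{-2}$. Then $D\in\mathcal B_x$. Moreover $\|D\|\leqslant C$, because $\Gamma_x^-$ vanishes on $[v_-(x),\infty)$.

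Since $|D(-1)|\to\infty$ as $x\to1$, we have $S(\cdot,-1)\notin L^2(0,1)$. So $1$ is in the limit point case, the spectral measure is unique, and (\ref{pars}) shows that $\varphi_m=\sqrt{c_m}S(\cdot,a_m)$ is an orthonormal basis. Finally, for $f=D/(z-a_m)\in\mathcal B_x$, the function $\sum_n\sqrt{c_n}f(a_n)\varphi_n$ vanishes on $(x,1)$. The terms $n\neq m$ have bounded total norm, and $f(a_m)=D'(a_m)$. This gives (\ref{low}).

\step{Third step: the Green function at high energy.} Fix $x$ near $1$, and put $E=v_0(x)$ and $M=E^2+\sup_{[0,x]}|v|$. Every solution of $-y''+vy=zy$ satisfies
\begin{equation}\label{loc}
|y(x)|^2\leqslant C(M+|z|)^{1/2}\int_{x-1/E}^x|y|^2 .
\end{equation}
We call \emph{negligible} a quantity which is $O(M^{1/2}(E+|z|)^{-n})$ for every $n$, uniformly in $x$.

Let $\psi(\cdot,z)$ be the $L^2$ solution with $\psi(0)=1$. Its principal part at $a_m$ is $c_mS(\cdot,a_m)/(a_m-z)$, and $\|\psi\|_{L^2}^2=\sum c_m|a_m-z|^{-2}$. The diagonal Green function is
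$$G(z)=S(x,z)\psi(x,z)=\sum_m\frac{\varphi_m(x)^2}{a_m-z}.$$
The Green kernel at $x$ has squared $L^2$ norm $\Im G/\Im z$. So (\ref{loc}) gives $|G|\leqslant C(M+|z|)^{1/2}$ for $|\Im z|\geqslant1$.

Choose a half-integer $t_1$ with $a(t_1)\sim1.1E$, and let $\mathcal R_+=a(\mathcal U\cap\{\Re t\geqslant t_1\})$. For $z=k^2=a(t)\in\mathcal R_+$, set
$$Y=\psi+k\cot(\pi t)\,S,\qquad g=Y^2+k^2S^2 .$$
By the choice of $c_m$ the poles cancel. Hence $Y$ and $g$ are holomorphic in $\mathcal R_+$ and real on the real axis. We claim that
\begin{equation}\label{refl}
2iG+g/k\ \text{ is negligible on the upper boundary }\Im t=(\Re t)^\theta .
\end{equation}
Indeed, with $\varepsilon=i+\cot\pi t=O(e^{-2\pi\Im t})$, we have
$$2iG+g/k=(\psi+k\varepsilon S)^2/k-2ik\varepsilon S^2 .$$
Now $\Gamma_x^+(k^2)=|\Im\int_0^x\sqrt{k^2-v_+}|$, and $e^{1/20}<1.1$. Taylor's formula at $\Re k$, together with (\ref{dens}) and (\ref{adm}), gives
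\begin{equation}\label{margin}
\Gamma_x^+(z)\leqslant\pi\big(1-c\,\xi'(\log|z|)\big)|\Im t|\qquad\text{in }\mathcal R_+ .
\end{equation}
By (\ref{up}) and (\ref{loc}), $\varepsilon S^2$ is negligible.

It remains to bound $\psi^2$. Let $I(y)=\int_y^1|\psi|^2$. For $y\leqslant1/2$,
$$|\Im z|\,I(y)=|\Im(\bar\psi\psi')(y)|\leqslant C|k|^2\big(I(y)-I(y+1/|k|)\big).$$
By iteration, $I(1/2)\leqslant e^{-c|\Im k|}I(0)$. So $\psi(x)^2$ is negligible by (\ref{loc}), and (\ref{refl}) follows.

On the arcs $\Re t\in\frac12+\Z$, the estimates (\ref{up}), (\ref{loc}) and (\ref{margin}) give $|g|\leqslant CM^{1/2}\exp(|z|^\theta)$. By the maximum principle, such a bound holds in all of $\mathcal R_+$.

\step{Fourth step: a trace formula.} Let $\omega$ be the Gaussian density with mean $E_1=1.15E$ and standard deviation $E^{3/4}$. The functions
$$\Phi_\pm(z)=\int_0^\infty\omega(z\pm e)\,e^{-1/2}\,de$$
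are entire and positive on $\R$. For $\Im z>0$, we have $\Phi_++i\Phi_-=\int\omega(e)(e-z)^{-1/2}de$. Put
$$p_m=2\Phi_+(a_m)\varphi_m(x)^2\geqslant0,\qquad \mathcal E(z)=2\Phi_+(z)G(z)-\sum_m\frac{p_m}{a_m-z}.$$
The function $\mathcal E$ is entire. Let $\mathcal R_-$ be the horizontal half-strip which continues $\mathcal R_+$ to the left of the arc $\Re t=t_1$. Define
$$\mathcal H=\begin{cases}
\mathcal E\pm2i\Phi_-G&\text{above (resp. below) }\mathcal R_-\cup\mathcal R_+,\\
\mathcal E-\Phi_-\,g/k&\text{in }\mathcal R_+,\\
\mathcal E&\text{in }\mathcal R_- .
\end{cases}$$
All the jumps of $\mathcal H$ are negligible. On the upper and lower boundaries of $\mathcal R_+$, this follows from (\ref{refl}) and conjugation, because $\Phi_-$ is bounded there. On the boundary of $\mathcal R_-$, it follows from $|\Phi_-|\leqslant\exp(-c(E+|z|)^{1/2})$ and the bounds on $G$ and $g$.

The difference between $\mathcal H$ and the Cauchy integral of its jumps is entire. Its averages on unit discs show that it has order less than $1$, and it tends to $0$ along the imaginary axis. It vanishes by the Phragm\'en--Lindel\"of principle. Therefore
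\begin{equation}\label{cauchy}
\mathcal H(\zeta)=\int\frac{d\nu(z)}{\zeta-z},\qquad\text{where }\int\langle z\rangle^2d|\nu|(z)\text{ is negligible.}
\end{equation}

As $\zeta\to i\infty$, the standard asymptotics of Weyl functions give
$G(\zeta)=\frac12(-\zeta)^{-1/2}\big(1+\frac{v(x)}{2\zeta}+o(\frac1\zeta)\big)$. Comparing the coefficients of $\zeta^{-1}$ and $\zeta^{-2}$ in (\ref{cauchy}), we obtain, up to negligible errors,
\begin{equation}\label{trace}
\sum_mp_m=1,\qquad\sum_ma_mp_m=\frac{E_1+v(x)}2 .
\end{equation}
The terms with $a_m\geqslant1.2E$ are negligible because of $\Phi_+$. Those with $a_m\leqslant0.9E$ are negligible by (\ref{loc}) and (\ref{low}), since $\Gamma^-_{x-1/E}(a_m)\geqslant c\,\xi'(\log E)\sqrt E$. Thus $v(x)\in[0.65E,1.25E]$ up to a negligible error. Taking the supremum in $x$ gives $M=O(E^2)$. Hence negligible errors are $O(E^{-n})$ for every $n$, and $v_0/2\leqslant v\leqslant2v_0$ near $1$.

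\step{Fifth step: the eigenfunctions.} Estimate (\ref{sine}) now follows from the Volterra equation for $S$. It gives (\ref{mass}) where $v_0\leqslant a_m^{1/4}$.

Suppose $a_m^{1/4}\leqslant E\leqslant a_m/2$ and take $\zeta=a_m$ in (\ref{cauchy}). By (\ref{trace}), $\mathcal E(\zeta)=\zeta^{-1}(1+O(E/\zeta))$, while $\Phi_-(\zeta)=\zeta^{-1/2}(1+O(E/\zeta))$. Hence
$$g(x,a_m)=1+O(v_0(x)/a_m),$$
with an absolute constant for $m$ large. Write $Y+ikS=\sqrt g\,e^{i\vartheta}$. Since $YS'-Y'S=1$, we have $\vartheta'=k/g$, and
$$\varphi_m^2=\frac{2g}{X_m}\sin^2\vartheta=\frac1{X_m}\Big(1-\frac{\vartheta'}{k}\cos2\vartheta\Big)+O(v_0/a_m).$$
Integrating, we get (\ref{mass}) as long as $v_0\leqslant a_m/2$.

By (\ref{adm}), $s(X_m)=\sigma_m+\log4+o(1)$. For $x\geqslant X_m$, (\ref{mass}) follows from (\ref{low}). The remaining interval has length $O(\xi'(\sigma_m))$, and (\ref{mass}) holds there because $\int_0^x\varphi_m^2$ is monotone. $\Box$

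\subsection{Prescribing residues}

We now adjust the eigenvalues on sparse intervals of indices.

\begin{Prop}\label{residues}
Let $a$ be admissible. Let $J_i$ be disjoint intervals of integers, with centers $m_i$ and lengths $\asymp m_i^{2\delta}$, with at most $m^{o(1)}$ centers below $m$. Let $\rho_i\in\R$, and $1\leqslant P_i\leqslant\exp((\log m_i)^{0.55})$ for $i$ large. There is a sequence $a_m^*=a(m)+O(m^{o(1)})$ such that:
\begin{itemize}
\item $a_m^*=a(m)$ outside $\bigcup J_i$, and $a_m^*\in\rho_i+P_i\Z$ for $m\in J_i$ and $i$ large;
\item for every strictly increasing sequence $b_m=a_m^*+o(1)$ and every $\varepsilon>0$, there is a barrier whose $m$-th eigenvalue is within $\varepsilon$ of $b_m$ for all $m\geqslant1$.
\end{itemize}
\end{Prop}

We need two lemmas, proved in Appendices \ref{app:round} and \ref{app:move}. Finitely supported sequences are identified with Laurent polynomials.

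\begin{Lem}\label{round}
Let $\eta>0$ be small and $\Theta=\{e^{2\pi ix}:\ |x|\leqslant\frac12,\ |x|\notin(19\eta,20\eta)\}$. There are real polynomials $T_1,T_2$ with
$$\deg T_j\leqslant\eta^{-3},\qquad\|T_j\|_{\ell^1}\leqslant\exp(\eta^{-3}),\qquad|T_j|\leqslant1/2\text{ on }\Theta,$$
which have the following property. Let $\nu\geqslant\eta^{-3}$ be an integer, $J$ an interval of at least $2^{10\nu}$ integers and $d:J\to\R$. There is $y=T_1^\nu t_1+T_2^\nu t_2$, supported in $J$, with $t_1,t_2$ real and $\|t_j\|_{\ell^\infty}\leqslant1$, such that $\operatorname{dist}(y_m-d_m,\Z)\leqslant2^{1-\nu}$ for all $m\in J$.
\end{Lem}

\begin{Lem}\label{move}
Assume $v\asymp v_0$ near $1$ and $a_{m+1}-a_m\to\infty$. By adding a bounded smooth function to $v$, one can move $a_j$ to any point of $(a_{j-1},a_{j+1})$, with $a_0=-\infty$, without changing the other eigenvalues.
\end{Lem}

\pf{Proposition \ref{residues}} Let $v$ be given by Proposition \ref{smooth}.

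\step{First step: perturbation theory.} Let $q$ be smooth with $|q|\leqslant Cv_0^{1/50}$. By operator monotonicity of powers, $q(h+C)^{-1/50}$ is bounded. So $\|q(h-z)^{-1}\|=O(m^{-0.96})$ on the circle $|z-a_m|=m$. The $m$-th eigenvalue of $h+q$ is therefore
\begin{equation}\label{first}
a_m+\int q\varphi_m^2+O(m^{-0.9}),
\end{equation}
and its eigenfunction is $\varphi_m+O(m^{-0.9})$ in $L^2$. This preserves (\ref{mass}), with twice the constant, for $s(x)\leqslant2\sigma_m$. For $s(x)\geqslant2\sigma_m$, the mass beyond $x$ is at most $Ca_m/v_0(x)$, which suffices. Thus $v+q$ is a barrier.

\step{Second step: the sequence $a_m^*$.} We discard finitely many $i$. Apply Lemma \ref{round} on $J_i$ with
$$\eta=10^{-3}(2\log m_i)^{-1/100},\qquad\nu=\lceil(\log m_i)^{0.6}\rceil,\qquad d_m=(\rho_i-a(m))/P_i .$$
Call $y^i$ the resulting sequence multiplied by $P_i$. Then $\|y^i\|_{\ell^\infty}\leqslant m_i^{o(1)}$. For $m\in J_i$, let $a_m^*$ be the point of $\rho_i+P_i\Z$ closest to $a(m)+y^i_m$. The distance between the two is $o(1)$.

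Let $\chi_i$ be a smooth cutoff at scale $\eta$, supported in $[1-22\eta,1-17\eta]$ and equal to $1$ on $[1-20\eta,1-19\eta]$. Put $\kappa_i(n)=2\int\chi_i(x)\cos(2\pi nx)dx$ for $n\in\R$. Convolution by $\kappa_i$ on $\Z$ has multiplier $\chi_i(x)+\chi_i(1-x)$, which equals $1$ outside $\Theta$. Bounding the $\ell^1$ norm of a sequence by the $C^1$ norm of its Fourier series, we get $\|T_j^\nu-\kappa_i*T_j^\nu\|_{\ell^1}\leqslant2^{-\nu/2}$. Hence
\begin{equation}\label{repro}
\|y^i-\kappa_i*y^i\|_{\ell^\infty}\leqslant2P_i2^{-\nu/2}\longrightarrow0 .
\end{equation}
More precisely, the error is concentrated near $J_i$: we have $|\kappa_i(n)|\leqslant C_l\langle\eta n\rangle^{-l}$ for every $l$. So at a given $m$, all but $O(1)$ of these errors add up to $o(1)$.

\step{Third step: the correcting potential.} Let $q=\sum_iq_i$, where
$$q_i(x)=-4\sum_{j\in J_i}y^i_j\,\chi_i(x/X_j)\cos(2\alpha_jx).$$
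On the support of $q_i$, the ratio $s(x)/(2\log m_i)$ lies between $1.022^{-100}-o(1)$ and $1.017^{-100}+o(1)$. So $m_i^{0.2}\leqslant v_0\leqslant m_i^{0.4}$ there. Since $|q_i|\leqslant m_i^{2\delta+o(1)}$, the sum is locally finite and $|q|\leqslant Cv_0^{1/50}$.

We compute the integral in (\ref{first}). The primitive of $q_i$ is $O(m_i^{-0.99})$ and $\|(\varphi_m^2)'\|_{L^1}\leqslant Cm$. So the terms with $m_i>m^{3/2}$ add up to $o(1)$. For the other terms we use (\ref{sine}), whose error is $O(m^{-0.4})$. The frequencies $\alpha_m+\alpha_j$ contribute $o(1)$, and we find
$$\int q\varphi_m^2=\sum_i\int q_i+\sum_{m_i\leqslant m^{3/2}}\sum_{j\in J_i}y_j^i\,\frac{X_j}{X_m}\,\kappa_i\Big(\frac{X_j(\alpha_m-\alpha_j)}\pi\Big)+o(1).$$
The first series converges to a constant, which we subtract from $q$.

In the double sum, the terms with $|m-j|>m^{\theta/4}$ add up to $o(1)$. For the others, the argument of $\kappa_i$ is $m-j+O(m^{-\theta/2})$, and $X_j/X_m=1+O(m^{-\theta/2})$. The double sum is thus $\sum_i(\kappa_i*y^i)_m+o(1)$. By (\ref{repro}), the eigenvalues of $h+q$ are $a_m^*+o(1)$. The finitely many which are not within $\varepsilon$ of $b_m$ are corrected by repeated use of Lemma \ref{move}. The result is a barrier by the first step. $\Box$

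\section{Two sequences of integers}\label{sec:arith}

Let $\omega$ now be a smooth odd nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $K$ be a large integer, to be fixed in Section \ref{sec:pot}. For $\sigma,\sigma'\geqslant0$, we define the \emph{label}
\begin{equation}\label{label}
\ell(\sigma,\sigma')=\omega\Big(\frac{\sigma-\sigma'}K\Big)+\omega\Big(\frac{\sigma-\sigma'}{\sqrt\Sigma}\Big)+\omega\Big(\frac{5(\sigma-\sigma')}{2\Sigma}\Big),\qquad\Sigma=\sigma+\sigma'+K^2 .
\end{equation}
Then $|\ell|\leqslant3$, and the derivatives of $\ell$ of orders $1$ to $4$ are $O(1/K)$. This section is devoted to the following statement.

\begin{Prop}\label{arith}
There exist $\gamma\in(0,1)$, strictly increasing sequences of integers $A_m,B_n\geqslant1/\gamma$, and barriers $v_A,v_B$ whose eigenvalues are within $10^{-4}\gamma$ of $\gamma A_m$ and $\gamma B_n$, with the following properties. Put $\ell_{m,n}=\ell(\log\gamma A_m,\log\gamma B_n)$ and let $z$ be large.
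\begin{itemize}
\item[(i)] If $(m,n)\neq(m',n')$ and $\gamma(A_m+B_n)=\gamma(A_{m'}+B_{n'})=z$, then $|\ell_{m,n}-\ell_{m',n'}|\geqslant1$.
\item[(ii)] Suppose that $\gamma(A_m+B_n)$ and $\gamma(A_{m'}+B_{n'})$ are within $2z^\delta$ of $z$, and that $|m-m'|,|n-n'|\leqslant z^{2\delta}$. Then $m=m'$ if $A_m\geqslant B_n$, and $n=n'$ if $A_m<B_n$.
\end{itemize}
\end{Prop}

\subsection{Moduli and residues}

A \emph{level} is an integer $u\geqslant u_0$, where $u_0$ is large in terms of $K$. Even levels serve for $A$ and odd levels for $B$. We cut $[2^u,2^{u+2})$ into $u^6$ equal intervals, called the \emph{blocks} of level $u$, with \emph{ranks} $0\leqslant j<u^6$. The blocks of one parity tile a half-line, and we list them as $[E_i,E_{i+1})$, $i\geqslant0$.

To each block will correspond a short interval of indices, its \emph{head}, followed by a long one, its \emph{body}. On each of them, the sequence will have a constant residue modulo an integer $P_u$. This integer is the product of a fixed $M$ and of the primes attached to the level $u$. We define the factors and the residues together.

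\begin{itemize}
\item $M=M_AM_B$, with $M_A=200K^2$ and $M_B=M_A+1$. At even levels, the residue is $0$ modulo $M_B$. Modulo $M_A$, it encodes injectively the triple (head or body, $u\bmod10K$, $i\bmod10K$). At odd levels, $M_A$ and $M_B$ are exchanged.

\item If $d=u-u'$ is odd and $0<d\leqslant4\sqrt u$, a prime $q_{u,u'}\in[d^2u^3,2d^2u^3]$ is attached to $u$ and $u'$. The residue is $0$ at level $u$, and is the rank $j$ at level $u'$.

\item A prime $q_u\in[2u^3,4u^3]$ is attached to $u$ and to the same levels $u'$. The residue is $0$ at level $u$. At the levels $u'$, it encodes injectively the pair $(u',\lfloor j/q_{u,u'}\rfloor)$. There are at most $\sum_d(u^3d^{-2}+1)\leqslant2u^3$ such pairs.

\item A \emph{group} $\mathcal G$ consists of the levels with given parity and given $\lfloor10\sqrt u\rfloor$. A prime $q_{\mathcal G}$ between $(\min\mathcal G)^8$ and twice this number is attached to the levels of $\mathcal G$, with residue $0$. It is also attached to every level $u'$ of the other parity such that $u/10\leqslant u'\leqslant u-\sqrt u$ for some $u\in\mathcal G$. There, the residue encodes injectively the pair $(u',j)$.
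\end{itemize}

Chosen in increasing order of $u$, all these primes can be taken distinct and larger than $M$. The residues then exist by the Chinese remainder theorem. Each level carries $O(\sqrt u)$ primes, so $\log P_u=O(\sqrt u\log u)$.

Let $d=u-u'>0$ be odd. The only primes which may be attached to both levels are $q_{u,u'}$, $q_u$ and, if $d\geqslant\sqrt u/2$, the prime of the group of $u$. Therefore
\begin{equation}\label{gcd}
\gcd(P_u,P_{u'})\leqslant100\,M\,2^{d/2}\,u'^6 .
\end{equation}
We set $\gamma=10^{-3}/M$.

\subsection{Construction of the sequences}

We describe $A$. The construction of $B$ is the same, with independent random choices. Let $k_u=2^{u/2}$. For a block $i$ of level $u$, put $D_i=P_u\varpi_i$, where $\varpi_i$ is drawn uniformly and independently among the primes such that
$$1\leqslant\gamma D_i\,\frac{X_0(E_i)}{2\pi\sqrt{E_i}}\leqslant1+u^{-6}.$$
By the prime number theorem with its classical error term, there are $k_u^{1-o(1)}$ choices.

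Define affine functions $L_i$ as follows. Let $L_0(t)=\gamma D_0t$. For $i\geqslant1$, let $m_i$ be the first integer with $L_{i-1}(m_i)\geqslant E_i$. Then let $L_i(t)=\gamma(D_it+e_i)$, where the integer $e_i$ has the residue of the body of the block, and $|L_i(m_i)-L_{i-1}(m_i)|\leqslant P_u$. We have $m_i\asymp k_u$ and $m_{i+1}-m_i\asymp k_uu^{-6}$. The head of the block is $J_i=\{m:|m-m_i|\leqslant k_u^{2\delta}\}$, and its body is the interval between $J_i$ and $J_{i+1}$. With $u$ the level of the block $i$, put
$$a(t)=L_0(t)+\sum_{i\geqslant1}\frac{L_i(t)-L_{i-1}(t)}{1+\exp(-(t-m_i)/k_u^\delta)} .$$

For $\Re t\in[m_i,m_{i+1}]$ and $|\Im t|\leqslant(\Re t)^{\delta/2}$, we have $a'(t)=\gamma D_i(1+O(u^{-6}))$ and $a(t)=E_i(1+O(u^{-6}))$. So $a$ is admissible. On the body of the block $i$, $a(m)=L_i(m)+o(1)$.

Apply Proposition \ref{residues} with the moduli $\gamma P_u$ and with $\gamma$ times the residues of the heads. For $m$ large, we set $\gamma A_m=L_i(m)$ on the bodies and $\gamma A_m=a_m^*$ on the heads. The first terms are arbitrary increasing integers $\geqslant1/\gamma$. Proposition \ref{residues} provides the barrier $v_A$.

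\begin{Lem}\label{nonres}
Almost surely, the following holds for all large $u$, and likewise with $A$ and $B$ exchanged. Let $m$ have level $u$, let $0<|m-m'|\leqslant k_u^{5\delta}$ and let $\gamma B_n\leqslant2^{u+10}$. Suppose that $|n-n'|\leqslant k_u^{5\delta}$, or that $n,n'$ lie in one body of level at least $u/10$. Then
$$\gamma\,|A_m+B_n-A_{m'}-B_{n'}|>k_u^{5\delta}.$$
Moreover, the gcd of two slopes $D_i$, of levels $u$ and $u'\in[u/10,u)$ of opposite parities, is $\gcd(P_u,P_{u'})$.
\end{Lem}

\pf{Lemma \ref{nonres}}
Write $k=k_u$. At most one point $m_i$ lies within $3k^{5\delta}$ of $m$. By the formula for $a$,
$$A_m-A_{m'}=\beta D_{i-1}+\beta'D_i+O(k^{o(1)}),\qquad\beta+\beta'=m-m'.$$
Here $\beta,\beta'$ depend only on $i$, $m-m_i$ and $m'-m_i$, and $\beta=0$ if there is no such point. So $(i,\beta,\beta')$ ranges over a deterministic list of $k^{10\delta+o(1)}$ triples, and $\max(|\beta|,|\beta'|)\geqslant1/2$.

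If $|n-n'|\leqslant k^{5\delta}$ and $n\leqslant k^{1/2}$, the conclusion is clear, as $\gamma|A_m-A_{m'}|\geqslant k$. If $|n-n'|\leqslant k^{5\delta}$ and $n>k^{1/2}$, then $B_n-B_{n'}$ has a description of the same kind. In the last case, $B_n-B_{n'}$ is $n-n'$ times a slope, and only $|n-n'|\leqslant Ck^{0.9+5\delta}$ matters.

It is thus enough that $k^{0.9+15\delta+o(1)}$ given linear forms in the slopes have modulus larger than $2k^{5\delta}/\gamma$. Each form has a coefficient of modulus at least $1/2$. Conditioning on the other slopes, it fails with probability at most $k^{5\delta-1+o(1)}$. The total probability $k^{-0.08+o(1)}$ is summable in $u$.

For the last assertion, the primes $\varpi_i$ of the two levels are larger than all primes attached to these levels. Two of them coincide with probability $k^{-1+o(1)}$. The Borel--Cantelli lemma concludes. $\Box$

\subsection{Proof of Proposition \ref{arith}}

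We fix slopes for which Lemma \ref{nonres} holds. Property (ii) follows at once, since the larger summand has a level $u$ with $k_u\asymp\sqrt z$.

For (i), consider two pairs with the same sum, whose labels differ by less than $1$. We prove that they are equal. Both labels lie in one interval $(r-1,r+1)$, $r\in\Z$, and by symmetry we assume $0\leqslant r\leqslant3$. For $z$ large, each term of (\ref{label}) vanishes until the previous one has reached $\pm1$. Call \emph{upper} and \emph{lower} the indices of a pair with the larger level $u$ and the smaller level $u'$. For both pairs, we have the following.
\begin{itemize}
\item If $r=0$, then $|\log(A_m/B_n)|<2K$.
\item If $r=1$, the upper index is $m$ and $u-u'\leqslant4\sqrt u$.
\item If $r=2$, the upper index is $m$ and $u/10\leqslant u'\leqslant u-\sqrt u$.
\item If $r=3$, then $\gamma B_n\leqslant z^{3/7}$.
\end{itemize}
In the last case, the gaps of $A$ near $m$ are $\asymp\sqrt z$, so $m=m'$ and $n=n'$. From now on $r\leqslant2$.

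\step{First step: the upper levels agree.} If $r=0$, the levels of $m$ and $m'$ differ by less than $10K$, and so do those of $n$ and $n'$. If $r=1$ or $2$, this is true for $m$ and $m'$. Reduction of the common sum modulo $M$ shows that these levels are equal.

\step{Second step: the blocks agree.} If $r\leqslant1$, reduction modulo $q_u$ determines $u'$ and $\lfloor j/q_{u,u'}\rfloor$, where $j$ is the rank of the lower block. Reduction modulo $q_{u,u'}$ then determines $j$. If $r=2$, reduction modulo the prime of the group of $u$ determines $(u',j)$.

So the lower blocks agree, and the upper summands differ by at most $4\cdot2^{u'}u'^{-6}/\gamma$. The numbers $i$ of the upper blocks then differ by at most $3$. Reducing modulo $M$, we see that they agree. We also see that $m,m'$ are both in the head or both in the body, and similarly for $n,n'$.

\step{Third step: the indices agree.} If a head occurs, the upper indices differ by $O(k_u^{2\delta})$. Lemma \ref{nonres} shows that they are equal, and then so are the lower ones. Otherwise, $A_m-A_{m'}=B_{n'}-B_n$ is a common multiple of the two slopes. If it were nonzero, (\ref{gcd}) would give
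$$\gamma|A_m-A_{m'}|\geqslant\frac{k_uk_{u'}}{\gamma\gcd(P_u,P_{u'})}\geqslant10\cdot2^{u'}u'^{-6},$$
contradicting the second step. $\Box$

\section{A Schr\"odinger operator with a uniform gap}\label{sec:pot}

Let $\varphi_m^A,\varphi_n^B$ be the eigenfunctions of the barriers $v_A,v_B$. For $p=(m,n)$, put
$$e_p(x,y)=\varphi_m^A(x)\varphi_n^B(y),\qquad\mu_p=\gamma\big(A_m+B_n+\ell_{m,n}/10\big),\qquad\mathcal De_p=\mu_pe_p .$$
By Proposition \ref{arith} (i), the eigenvalues $\mu_1\leqslant\mu_2\leqslant\dots$ of $\mathcal D$ satisfy
\begin{equation}\label{Dgap}
\mu_{j+1}-\mu_j\geqslant\gamma/10\qquad\text{for }j\text{ large.}
\end{equation}
We measure a perturbation $W$ at the energy $z\geqslant1$ by
$$\|W\|_z=\|R_zWR_z\|,\qquad R_z=(1+|\mathcal D-z|)^{-1/2}.$$
With $V_0(x,y)=v_0(x)+v_0(y)$, we have $\|W\|_z\leqslant\|W\|_{L^\infty}$ and $\|V_0\|_z\leqslant Cz$. If $H$ has the same form domain as $\mathcal D$, then
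\begin{equation}\label{minmax}
\|H-\mathcal D\|_{\mu_j}\leqslant\beta<1\quad\Longrightarrow\quad|\lambda_j(H)-\mu_j|\leqslant\beta .
\end{equation}
Indeed, $H$ lies between the operators $\mathcal D\pm\beta(1+|\mathcal D-\mu_j|)$, which are increasing functions of $\mathcal D$. From now on, $\eta=10^{-3}\gamma$.

\subsection{Smooth potentials are almost diagonal}

Consider the pairs $p$ with $|\mu_p-z|\leqslant z^\delta$. We sort them into \emph{classes}: those with $A_m\geqslant B_n$ according to $m$, and the others according to $n$. A class with fixed $m$ and more than one element has $n=O(z^\delta)$, and symmetrically. Let $W^\flat$ be the matrix which keeps $\langle We_p,e_{p'}\rangle$ when $p,p'$ are in the same class, and is zero elsewhere. Put
$$W_m(y)=\int W(\varphi_m^A)^2dx,\qquad W^n(x)=\int W(\varphi_n^B)^2dy,$$
$$\mathcal N_z(W)=\sup_{\gamma A_m\geqslant z/3,\ n}\int|W_m|(\varphi_n^B)^2dy+\sup_{\gamma B_n\geqslant z/3,\ m}\int|W^n|(\varphi_m^A)^2dx .$$
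In particular, $\mathcal N_z(W)\leqslant2\sup_p\int|W|e_p^2$.

\begin{Lem}\label{diag}
For $z$ large and every real $W\in C^1(\overline\Sq)$,
$$\|W-W^\flat\|_z\leqslant Cz^{-\delta/2}\|W\|_{C^1},\qquad\|W^\flat\|_z\leqslant C\mathcal N_z(W).$$
\end{Lem}

\pf{Lemma \ref{diag}}
Outside the window $|\mu_p-z|\leqslant z^\delta$, we have $R_z\leqslant z^{-\delta/2}$. The window contains $O(z^\delta)$ pairs by (\ref{Dgap}). By Proposition \ref{arith} (ii), two of them in different classes satisfy $|m-m'|>z^{2\delta}$ or $|n-n'|>z^{2\delta}$. For a barrier, the identity
$$(a_m-a_{m'})\int w\varphi_m\varphi_{m'}=\int w'(\varphi_m'\varphi_{m'}-\varphi_m\varphi_{m'}')$$
gives $|\int w\varphi_m\varphi_{m'}|\leqslant C\|w'\|_{L^\infty}/|m-m'|$. So the entries between different classes are $O(z^{-2\delta}\|W\|_{C^1})$. This proves the first estimate.

On a class with fixed $m$, the norm of $R_zW^\flat R_z$ is at most the trace
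$\sum_n(1+|\mu_{m,n}-z|)^{-1}\int|W_m|(\varphi_n^B)^2$.
Since $B_{n+1}-B_n\asymp n$, the sum of the weights is bounded. $\Box$

\subsection{Proof of Theorem \ref{pot}}

We prove a more precise statement, which implies Theorem \ref{pot} by (\ref{Dgap}) and (\ref{minmax}). We allow a constant to be added to $\mathcal D$, which only translates $z$.

\begin{Prop}\label{Vstar}
For $K$ large, there is $V_*\in C^\infty([0,1)^2)$ with $V_*\asymp V_0$, such that $H(V_*)$ has simple eigenvalues and $\limsup_{z\to\infty}\|H(V_*)-\mathcal D\|_z<\eta$.
\end{Prop}

\pf{Proposition \ref{Vstar}}
The label is produced by
$$W(x,y)=\partial_x\partial_y\big[xy\,\ell(s(x),s(y))\big].$$
We claim that, with an absolute constant $C$,
\begin{equation}\label{corner}
\limsup_{z\to\infty}\|W-\operatorname{diag}(\ell_{m,n})\|_z\leqslant C/K .
\end{equation}

The function $W$ and its derivatives grow like powers of $s(x)+s(y)$. Cut it off smoothly where $\max(s(x),s(y))$ is between $2\log z$ and $3\log z$. The inner part has $C^1$ norm $(\log z)^{O(1)}$. The outer part is $O(z^{-3/2}V_0)$. Hence $\|W-W^\flat\|_z\to0$ by Lemma \ref{diag}, and it remains to study each class.

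For a barrier, an integration by parts gives
\begin{equation}\label{ibp}
\int(xf)'\varphi_m^2=f(X_m)-\int(xf)''\,r_m .
\end{equation}
Take $f=F\circ s$. Since $s'=1/\xi'(s)\geqslant1$ and $s''\leqslant2s'^2$, estimate (\ref{mass}) shows that the right-hand side is $F(\sigma_m)+O(\|F'\|_{L^\infty}+\|F''\|_{L^\infty})$. The constant is absolute for $m$ large. Using this in each variable, we get $\langle We_p,e_p\rangle=\ell_{m,n}+O(1/K)$ when $m$ and $n$ are both large. This treats the pairs with $\gamma\min(A_m,B_n)\geqslant z^{1/100}$, each of which is alone in its class.

Now let $\gamma B_n<z^{1/100}$, so that $\ell_{m,n}=3$. Suppose $s(y)\leqslant\sigma_m/50$. The function $f=\partial_y[y\,\ell(s(x),s(y))]$ equals $3$ when $s(x)\geqslant\sigma_m/2$, and $r_m=O(e^{-\sigma_m/10})$ elsewhere. By (\ref{ibp}), $W_m(y)=3+o(1)$. For the other $y$, we have $|W_m(y)|\leqslant Cs(y)^C$, while $\int v_0(\varphi_n^B)^2\leqslant Cz^{1/100}$. Thus $\int|W_m-3|(\varphi_n^B)^2\to0$, and the trace bound in the proof of Lemma \ref{diag} applies. The case $\gamma A_m<z^{1/100}$ is symmetric. This proves (\ref{corner}).

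Fix $K$ so that $C\gamma/(10K)\leqslant\eta/5$, and let $V=v_A(x)+v_B(y)+\gamma W/10$. Then $\limsup\|H(V)-\mathcal D\|_z\leqslant2\eta/5$. Any perturbation of size at most $\eta/5$ leaves the eigenvalues simple beyond a fixed index. The finitely many remaining multiplicities are removed one after another by small perturbations in $C_c^\infty(\Sq)$. Indeed, the product of two orthogonal eigenfunctions is not identically zero, by unique continuation, so some perturbation splits their eigenvalue at first order. Adding a large constant gives $V_*$. $\Box$

\section{From the potential to a domain}\label{sec:dom}

Choose open intervals $I_j\ni\lambda_j(V_*)$, with $I_j=(\mu_j-4\eta,\mu_j+4\eta)$ for $j$ large, such that
\begin{equation}\label{Ij}
\inf_j\operatorname{dist}(I_j,I_{j+1})>0 .
\end{equation}
Let $\mathcal V$ be the set of nonnegative $V\in C^\infty([0,1)^2)$ such that $V-V_*$ has compact support in $[0,1)^2$ and
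$$\lim_{z\to\infty}\|V-V_*\|_z=0,\qquad\lambda_j(V)\in I_j\ \text{ for all }j\geqslant1 .$$
Theorem \ref{main} will follow by iterating the next statement.

\begin{Prop}\label{phase}
Let $V\in\mathcal V$ and $\varepsilon>0$. For every $\rho<1$ close enough to $1$, there are $\widetilde V\in\mathcal V$ and a finite union $F$ of disjoint closed discs, contained in $(0,\rho)^2\cap\{V>0\}$ and of area at most $\varepsilon$, with the following properties. The potential $\widetilde V$ vanishes on $\mathcal O=(0,\rho)^2\setminus F$, and
$$\lambda_j(\widetilde V)\leqslant\lambda_j(\mathcal O,0)\leqslant\lambda_j(V)+\varepsilon\qquad\text{for }j\leqslant1/\varepsilon .$$
\end{Prop}

\subsection{Concentration of a small part of the potential}

By convention, the potential $\infty\cdot U$ means that $\operatorname{supp}U$ is removed from the domain.

\begin{Lem}\label{conc}
For $\rho'<1$, there is $c=c(\rho')\in(0,1)$ with the following property. Let $U^0\geqslant0$ be smooth, nonzero and supported in $[0,\rho']^2$, and let $U=U^0/N$ with $N$ large enough. There are smooth functions $U_n\geqslant0$ with $\int U_n=(1+c)\int U$ such that, for $n$ large:
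\begin{itemize}
\item[(a)] $\operatorname{supp}U_n$ is a finite union of disjoint closed discs in $\Sq\cap\{U>0\}$, whose total area tends to $0$. They may be required to avoid a given finite union of circles and segments.
\item[(b)] $\sup_{z\geqslant1}\|U_n-U\|_z\leqslant\eta$.
\item[(c)] Let $V'\geqslant0$ be continuous on $[0,1)^2$ and $j\geqslant1$. Then $\lambda_j(V'+U_n)\to\lambda_j(V'+U)$. Moreover, for every open $\mathcal O\subset\Sq$ and every $t\in[1,\infty]$,
$$\limsup_{n\to\infty}\lambda_j(\mathcal O,V'+tU_n)\leqslant\lambda_j(\mathcal O,V'+t'U),\qquad\text{where }1-\frac1{t'}=\frac{1-1/t}{1+c}.$$
\end{itemize}
\end{Lem}

\pf{Lemma \ref{conc}}
Let $M=\int U$ and $\kappa=M/n$. Draw independent points $x_1,\dots,x_n\in\Sq$ with density $U/M$. Let $\beta$ be a smooth radial probability density whose support is the closed unit disc. We set
$$U_n=(1+c)\kappa\sum_{i=1}^n\beta_i,\qquad\beta_i=\frac1{r^2}\beta\Big(\frac{\cdot-x_i}r\Big),\qquad\frac\kappa{2\pi}\log\frac1r=\frac c{1+c}.$$
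The radius $r$ is exponentially small in $n$. With probability tending to $1$, the discs $B_i=B(x_i,n^{-2})$ are disjoint, lie in $\Sq$ and avoid the given curves. Since $U=O(r)$ within distance $r$ of its zero set, (a) holds with probability tending to $1$.

\step{First step: proof of (b).} Here the constants depend only on $\rho'$. We have $\|U\|_z\leqslant\|U^0\|_{L^\infty}/N$, so it suffices to bound $\|U_n\|_z$. Put $Z=r^{-8/\delta}$. For $z\geqslant Z/2$, Lemma \ref{diag} and the local boundedness of the $e_p$ give $\|U_n\|_z\leqslant CM+o(1)$.

For $z\leqslant Z/2$, we may assume that $z$ is an integer, at the cost of a factor $2$. The modes with $\mu_p>Z$ contribute $O(\|U_n\|_{L^\infty}/Z)=o(1)$. For the others, extend $e_p$ by $0$ outside $\Sq$ and put
$$\mathcal K(x,x')=\sum_{\mu_p\leqslant Z}\frac{e_p(x)e_p(x')}{1+|\mu_p-z|}.$$
The measure $U_n$ is an average over $w$ of point masses at $x_i+rw$. Schur's test for the corresponding Gram matrices gives
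\begin{equation}\label{schur}
\|U_n\|_z\leqslant C\kappa\,\Xi_z+o(1),\qquad\Xi_z=\int\beta(w)\max_i\sum_j|\mathcal K(x_i+rw,x_j+rw)|\,dw .
\end{equation}

The $e_p$ are orthonormal, and uniformly bounded on a neighborhood $Q$ of $[0,\rho']^2$. We interpolate between $\ell^1\to L^\infty(Q)$ and $\ell^2\to L^2(Q)$, and use (\ref{Dgap}). For $x\in Q$ and $q\geqslant2$, this gives
$$\mathcal K(x,x)\leqslant C\log Z,\qquad\|\mathcal K(x,\cdot)\|_{L^q(Q)}\leqslant C\big\|\big((1+|\mu_p-z|)^{-1}\big)_p\big\|_{\ell^{q/(q-1)}}\leqslant Cq .$$
Hence, for some $c_0=c_0(\rho')>0$,
$$\mathbb E\,e^{c_0|\mathcal K(x,x_j+rw)|}\leqslant\Theta:=C\|U^0\|_{L^\infty}/\|U^0\|_{L^1}.$$
The number $\Theta$ does not depend on $N$. Conditioning on $x_i$, and using Jensen's inequality in $w$, we get $\mathbb E\,e^{c_0\Xi_z}\leqslant nZ^C\Theta^n$. So, with probability at least $1-1/n$,
$$c_0\,\Xi_z\leqslant n\log\Theta+(C+1)\log Z+2\log n\qquad\text{for all integers }z\leqslant Z .$$
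Now $\kappa n=M$ and $\kappa\log Z\leqslant Cc$. By (\ref{schur}), $\|U_n\|_z\leqslant C(M\log\Theta+c)+o(1)$. We obtain (b) by taking $c$ small in terms of $\rho'$, and $N$ large.

\step{Second step: choice of the points.} Let $\varsigma_i$ be the uniform probability measure on $\partial B_i$. For smooth $\phi$, the random measure $\kappa\sum\phi(x_i)\varsigma_i$ has variance $O(\log n/n)$ in $H^{-1}$, and its mean tends to $\phi U$. We can therefore select points satisfying (a) and (b) such that
\begin{equation}\label{lln}
\kappa\sum_i\delta_{x_i}\rightharpoonup U,\qquad\kappa\sum_i\phi(x_i)\varsigma_i\to\phi U\ \text{ in }H^{-1}(\Sq),
\end{equation}
for all $\phi$ in a countable set of smooth functions, dense in $L^2$.

\step{Third step: the upper bounds in (c).} Let $\tau\in[0,1]$, with $\tau=0$ if $t=\infty$. Let $w_n$ equal $1$ outside the $B_i$, equal $\tau$ on the discs $B(x_i,r)$, and be harmonic in between. For real $f\in C_c^\infty(\mathcal O)$, we have $fw_n\to f$ in $L^2$. By (\ref{lln}), the energy of $fw_n$ for the potential $V'+tU_n$ tends to
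$$\int|\nabla f|^2+V'f^2+(1+c)\Big(\frac{(1-\tau)^2}c+t\tau^2\Big)Uf^2 .$$
The minimum of the last coefficient over $\tau$ is $(1+c)/(c+1/t)=t'$. The min-max principle gives the upper bound. Note that $t'=1$ when $t=1$.

\step{Fourth step: the lower bound in (c).} Let $f_n\rightharpoonup f$ in $H_0^1(\Sq)$, and let $\bar f_i=\int f_n\,d\varsigma_i$. Integration along radii gives
$$\Big|\bar f_i-\int\beta_if_n\Big|^2\leqslant\Big(\frac1{2\pi}\log\frac1r+C\Big)\int_{B_i}|\nabla f_n|^2 .$$
Minimizing over the value of $\int\beta_if_n$, we get $\int_{B_i}|\nabla f_n|^2+U_nf_n^2\geqslant(1-o(1))\kappa\bar f_i^2$. The inequality $\bar f_i^2\geqslant2\phi(x_i)\bar f_i-\phi(x_i)^2$ and (\ref{lln}) give $\liminf\kappa\sum\bar f_i^2\geqslant\int Uf^2$.

The area of $\bigcup B_i$ tends to $0$, so the restriction of $\nabla f_n$ to its complement still converges weakly to $\nabla f$. With Fatou's lemma for $V'$, we obtain
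$$\liminf\int|\nabla f_n|^2+(V'+U_n)f_n^2\geqslant\int|\nabla f|^2+(V'+U)f^2 .$$
Since $H_0^1(\Sq)$ embeds compactly in $L^2$, this gives $\liminf\lambda_j(V'+U_n)\geqslant\lambda_j(V'+U)$. $\Box$

\subsection{Correction in a remote layer}

The norm $\|U_n-U\|_z$ is small, but it need not tend to $0$ with $z$. The next lemma repairs this.

\begin{Lem}\label{comp}
Let $W$ be smooth, real and supported in $[0,\rho']^2$. For $\sigma$ large, there is a smooth function $W^{[\sigma]}$, supported in $\{\sigma\leqslant\max(s(x),s(y))\leqslant\sigma+1\}$, such that $|W^{[\sigma]}|\leqslant e^{-3\sigma/4}V_0$ and
$$\lim_{z\to\infty}\|W+W^{[\sigma]}\|_z=0,\qquad\limsup_{\sigma\to\infty}\ \sup_{z\geqslant1}\|W^{[\sigma]}\|_z\leqslant C(\rho')\|W\|_{L^1}.$$
\end{Lem}

\pf{Lemma \ref{comp}}
Let $\chi\geqslant0$ be a standard bump of integral $1$, rescaled to the layer $\{\sigma\leqslant s\leqslant\sigma+1\}$. Put
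$$W^{[\sigma]}(x,y)=-\chi(y)\int W(x,y')dy'-\chi(x)\int W(x',y)dx'+\chi(x)\chi(y)\iint W .$$
Its $C^1$ norm is $O(\sigma^C)$, which gives the pointwise bound. The function $W+W^{[\sigma]}$ has zero integral on every horizontal and every vertical line. By (\ref{mass}), $\int_0^x\varphi_m^2\to x$ uniformly. So $\mathcal N_z(W+W^{[\sigma]})\to0$, and Lemma \ref{diag} gives the first limit.

For $z\leqslant e^{\sigma/2}$, the pointwise bound gives $\|W^{[\sigma]}\|_z\leqslant Ce^{-\sigma/4}$. For $z\geqslant e^{\sigma/2}$, we use Lemma \ref{diag}. By (\ref{mass}), every eigenfunction of a barrier has mass $O(\xi'(\sigma))$ in the layer. Hence $\int\chi\varphi_m^2\leqslant C$, and $\mathcal N_z(W^{[\sigma]})\leqslant C(\rho')\|W\|_{L^1}$. $\Box$

\subsection{Proof of Proposition \ref{phase}}

\step{First step: one replacement.} Let $V'+U\in\mathcal V$, where $V'\geqslant0$ and $U$ is as in Lemma \ref{conc}. We take $N$ so large that $3C(\rho')\int U<\eta$. With $W=U_n-U$, put
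$$V''=V'+U_n+W^{[\sigma]}.$$
We claim that $V''\in\mathcal V$ if $n$ is large, and then $\sigma$ is large.

On the support of $W^{[\sigma]}$ we have $V'=V_*\asymp V_0$, so $V'+W^{[\sigma]}\geqslant0$. By Lemma \ref{comp}, $\|V''-V_*\|_z\to0$. Choose $j_0$, independent of $n$ and $\sigma$, such that $\|H(V'+U)-\mathcal D\|_{\mu_j}\leqslant\eta$ and $I_j=(\mu_j-4\eta,\mu_j+4\eta)$ for $j\geqslant j_0$. For these $j$, Lemmas \ref{conc} and \ref{comp} give $\|H(V'')-\mathcal D\|_{\mu_j}\leqslant3\eta$, so $\lambda_j(V'')\in I_j$ by (\ref{minmax}). For the finitely many $j<j_0$, Lemma \ref{conc} (c) and the bound $|W^{[\sigma]}|\leqslant e^{-3\sigma/4}V_0$ make $\lambda_j(V'')$ arbitrarily close to $\lambda_j(V'+U)\in I_j$. This proves the claim.

\step{Second step: iteration.} For $\rho$ close to $1$, we have $\lambda_j((0,\rho)^2,V)\leqslant\lambda_j(V)+\varepsilon/3$ for $j\leqslant1/\varepsilon$. Fix $\rho'\in(\rho,1)$ and a cutoff $0\leqslant\zeta\leqslant1$, equal to $1$ on $[0,\rho]^2$ and supported in $[0,\rho']^2$. Put $U^{(0)}=\zeta V$ and $c=c(\rho')$. Define $t_0<\dots<t_R=\infty$ by
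$$1-1/t_l=(1+c)^{l-R}.$$
For $R$ large, $t_0$ is so close to $1$ that $\lambda_j((0,\rho)^2,t_0U^{(0)})\leqslant\lambda_j(V)+2\varepsilon/3$ for $j\leqslant1/\varepsilon$.

We perform $R$ rounds. In the round $l$, we split $U^{(l-1)}$ into $N$ equal parts, with $N$ large, and replace them one after another as in the first step. We call $U^{(l)}$ the sum of the $N$ concentrated parts. The full potential stays in $\mathcal V$. The corrections $W^{[\sigma]}$ lie outside $[0,\rho']^2$, so at the end of the round it equals $U^{(l)}$ on $(0,\rho)^2$.

During the round we also follow an auxiliary operator on $(0,\rho)^2$. In it, the parts already replaced are multiplied by $t_l$ and the others by $t_{l-1}$. Since $t_l'=t_{l-1}$, Lemma \ref{conc} (c) shows that each replacement raises its first $1/\varepsilon$ eigenvalues by as little as we wish. So we can ensure that
$$\lambda_j((0,\rho)^2,\infty\cdot U^{(R)})\leqslant\lambda_j(V)+\varepsilon,\qquad j\leqslant1/\varepsilon .$$

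Let $\widetilde V$ be the final potential and $F=(0,\rho)^2\cap\operatorname{supp}U^{(R)}$. In the last round, we take the new discs very small, away from $\partial(0,\rho)^2$ and from the boundaries of the earlier discs of this round. Then $F$ has the required form. Finally, $\lambda_j(\widetilde V)\leqslant\lambda_j(\mathcal O,0)$ because $\widetilde V$ vanishes on $\mathcal O$. $\Box$

\subsection{Proof of Theorem \ref{main}}

Starting from $V^{(0)}=V_*$, apply Proposition \ref{phase} with $\varepsilon=1/l$ and $\rho_l$ increasing to $1$. We get potentials $V^{(l)}\in\mathcal V$ and connected open sets $\mathcal O_l=(0,\rho_l)^2\setminus F_l$. Since $V^{(l)}=0$ on $\mathcal O_l$ and $F_{l+1}\subset\{V^{(l)}>0\}$, the sets $\mathcal O_l$ increase. Their union $\Omega$ is open and connected.

Every function of $C_c^\infty(\Omega)$ is supported in some $\mathcal O_l$, so $\lambda_j(\mathcal O_l,0)\to\lambda_j(\Omega,0)$. For $l\geqslant j$,
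$$\lambda_j(V^{(l)})\leqslant\lambda_j(\mathcal O_l,0)\leqslant\lambda_j(V^{(l-1)})+1/l .$$
Hence $\lambda_j(\Omega,0)\in\overline{I_j}$ for every $j$, and (\ref{Ij}) gives (\ref{gap}).

For each $l$, the set $(0,\rho_l)^2\setminus\Omega$ is covered by finitely many disjoint closed discs, contained in $(0,\rho_l)^2$, of total area at most $1/l$. So $\Sq\setminus\Omega$ is totally disconnected and has zero area. $\Box$

\section{Conclusion, open problems, perspectives}\label{sec:ccl}

Bounded domains satisfying (\ref{gap}) exist exactly in dimensions one and two. In particular, any proof that planar drums have small gaps must use some assumption on the boundary.

The question remains open for smooth domains, and for simply connected ones. Our method needs obstacles which scatter weakly at every frequency, and we do not expect this of a connected obstacle. Our gap is also very small, and one may ask how close $|\Omega|\inf_k(\lambda_{k+1}-\lambda_k)$ can come to the bound $4\pi$ given by Weyl's law.

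Finally, the nonlinear result of \cite{BL} uses a regularizing effect in addition to the gap. We have not proved such an effect on the domain of Theorem \ref{main}.

\appendix

\section{Rounding with a narrow band}\label{app:round}

We prove Lemma \ref{round}.

\step{First step: the polynomials.} Let $z_0=e^{39i\pi\eta}$ and $w=z/z_0$. For $z\in\Theta$, we have $w+1/w\in[-2,2\cos\pi\eta]$. The monic Chebyshev polynomial $\mathcal C$ of degree $e=\lceil\eta^{-2}\rceil$ for this interval is bounded there by $2\cos^{2e}(\pi\eta/2)\leqslant1/2$. Let $T_1$ be the product of $w^e\mathcal C(w+1/w)$ and of the polynomial in $z$ with conjugate coefficients. It is real, of degree $b=4e$, and its extreme coefficients are $1$. Its zeros lie on the unit circle, so $\|T_1\|_{\ell^1}\leqslant2^b$. Moreover $|T_1|\leqslant1/2$ on $\Theta$.

Take $L\asymp\log b$ with $2^{(L-1)/2}\geqslant2bL$. The polynomials $z^iT_1^j$, $0\leqslant i<b$, $0\leqslant j<L$, form a unitriangular basis of the polynomials of degree less than $bL$. The box
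$$\Big\{\sum c_{ij}z^iT_1^j:\ |c_{ij}|\leqslant2^j/(2bL)\Big\}$$
has volume at least $2^{bL}$. By Minkowski's theorem, it contains a nonzero integer polynomial $T_2$, which we divide by the gcd of its coefficients. The stated bounds hold for $\eta$ small.

\step{Second step: rounding away from the center.} Write $J=[m_-,m_+]$, with center $m_c$. We take $t_1$ supported in $[m_-,m_+-\nu b]$, so that $T_1^\nu t_1$ is supported in $J$. The constant coefficient of $T_1^\nu$ is $1$. So we can choose the entries of $t_1$ in $[0,1)$, from $m_-$ up to $m_c$, in such a way that $(T_1^\nu t_1)_m\equiv d_m$ modulo $1$ on $[m_-,m_c]$. Using the leading coefficient, we choose the other entries from right to left and obtain the same congruence on $(m_c+\nu b,m_+]$.

Modulo $1$, and up to an error $2^{-\nu}$, the remaining discrepancy is a sequence $f$ with values in $2^{-\nu}\Z\cap[0,1)$, supported on $\nu b$ consecutive indices.

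\step{Third step: rounding at the center.} We work in the ring $\Z[z,z^{-1}]$, with the ideal $\mathfrak m=(T_2,2)$. Since $T_2\not\equiv0$ modulo $2$, the quotient by $\mathfrak m$ has at most $2^\nu$ elements. So $z^{\Pi_0}-1\in\mathfrak m$ for some $1\leqslant\Pi_0\leqslant2^\nu$. Put $\zeta_j=z^{2^j\Pi_0}-1$. The identity $\zeta_{j+1}=\zeta_j(\zeta_j+2)$ gives $\zeta_j\in\mathfrak m^{j+1}$. With $\Pi=2^{3\nu}\Pi_0$, we obtain
$$z^\Pi-1=T_2^\nu\,r+4^\nu r',$$
where $r,r'$ have integer coefficients. Following the degrees in the recursion shows that their exponents are $O(2^{4\nu})$. Therefore
$$f-2^{-\nu}f\sum_{j=1}^{2^\nu}z^{j\Pi}=2^{-\nu}f\sum_{j=1}^{2^\nu}(1-z^{j\Pi})\equiv T_2^\nu t_2\pmod{\Z[z,z^{-1}]},$$
where $t_2$ is supported within $O(2^{5\nu})$ of $m_c$. Since $T_2$ has integer coefficients, we may reduce $t_2$ modulo $1$.

The translates $z^{j\Pi}f$ have disjoint supports. So the left-hand side is within $2^{-\nu}$ of $f$ in $\ell^\infty$, and $y=T_1^\nu t_1+T_2^\nu t_2$ has the required properties. $\Box$

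\section{Moving one eigenvalue}\label{app:move}

We prove Lemma \ref{move} by the classical double Darboux transformation, see \cite{Crum} by Crum and \cite{GST} by Gesztesy, Simon and Teschl.

Let $\varphi=\varphi_j$ and let $a'\neq a_j$ be the new position. Let $y_0,y_1$ be nonzero real solutions at the energy $a'$, with $y_0(0)=0$ and $y_1\in L^2$. The Wronskian $\varphi y_0'-\varphi'y_0=(a_j-a')\int_0^x\varphi y_0$ has no zero in $(0,1)$. Otherwise, at such a zero, we could glue a multiple of $y_0$ to $\varphi$ and get a function $f$ in the domain of $h$. On the span of $f$ and $\varphi$, the operator $h-(a_j+a')/2$ would multiply norms by $|a_j-a'|/2$. This would force two eigenvalues in the closed interval between $a_j$ and $a'$. The same argument applies to $y_1$.

Choose the signs so that both Wronskians are positive, and put $y=y_0+y_1$ and $w=\varphi y'-\varphi'y$. Then $w>0$ on $[0,1)$ and $w'=(a_j-a')\varphi y$. Near $1$, convexity gives $\varphi'/\varphi\leqslant-1$ and $y'/y\geqslant0$. So $w'/w$ and $w''/w$ are bounded, and so is $q=-2(\log w)''$.

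By Crum's formulas, the equation with potential $v+q$ has the solutions
$$\frac\varphi w\ \text{ at the energy }a',\qquad\varphi_m+(a'-a_j)\frac yw\int_0^x\varphi\varphi_m\ \text{ at the energy }a_m,\quad m\neq j .$$
They vanish at $0$. They are in $L^2$, because $|y/w|\leqslant1/|\varphi|$ near $1$ and $\int_0^x\varphi\varphi_m=-\int_x^1\varphi\varphi_m$. There is no other eigenvalue, since $q$ is bounded and the gaps tend to infinity. $\Box$

\end{document}
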